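\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\omega}
\newcommand{\gpd}{\mathcal{G}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LG}{\mathfrak{g}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\im}{\mathrm{Im}}

\begin{document}

\title[Integration of poly-Poisson structures]
{Integration of poly-Poisson structures via the Poincar\'e lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Martinez's theorem that poly-Poisson
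structures are the infinitesimal counterparts of poly-symplectic
groupoids. The multiplicative form is built on the groupoid itself:
the Poincar\'e lemma produces it in charts, and the local pieces glue
because the source fibres are simply connected. No path spaces,
tangent Lie algebroids or van Est maps are used. We also derive his
theorem on the integration of poly-Poisson quotients by reduction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A poly-symplectic form is a closed $\R^k$-valued 2-form with trivial
kernel. Such forms come from classical field theory \cite{Gu}, and
their Poisson-type analogues were first considered by Iglesias,
Marrero and Vaquero \cite{IMV}. Martinez \cite{M} strengthened their
definition and proved that the resulting \emph{poly-Poisson
structures} correspond to \emph{poly-symplectic groupoids}
\cite[Thm.~3.7]{M}. For $k=1$ this is the correspondence between
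Poisson manifolds and symplectic groupoids \cite{CDW,MX}. He then
showed that it is compatible with reduction \cite[Thm.~4.6]{M}.

The hard step is to produce the form on a source-simply-connected
groupoid $\gpd$. In \cite{M} this step is quoted from the theory of
infinitesimally multiplicative (IM) forms, where several proofs are
available. Bursztyn, Crainic, Weinstein and Zhu \cite{BCWZ} descend a
form from an infinite-dimensional space of paths, in the spirit of
\cite{CF}; see \cite{CM} for a poly-Poisson version. Arias Abad and
Crainic \cite{AC} use a van Est theorem for the Weil algebra of a Lie
algebroid $A$. The most direct proof we know of is due to Bursztyn,
Cabrera and Ortiz \cite{BCO,BC1}, with roots in \cite{MX}. It
identifies $TA$ with the Lie algebroid of $T\gpd$, shows that the IM
equations define a Lie algebroid morphism on $TA$ or $TA\oplus TA$,
integrates this morphism by Lie's second theorem, and checks that the
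result is a closed 2-form. The explicit local formulas of \cite{CMS}
are also proved through tangent lifts.

In this paper we solve for the form directly. Its contractions with
vectors tangent to the source fibres are prescribed by the
infinitesimal data. In a chart adapted to the source map, only the
coefficients of $dx^a\wedge dx^b$ remain to be found, where the $x^a$
are coordinates on the base. The IM equations say that the required
fibre derivatives of these coefficients are closed 1-forms. So the
coefficients exist locally, up to constants of integration, and the
constants can be matched along a simply connected fibre. Closedness,
multiplicativity and uniqueness then all follow from the fact that a
basic form which vanishes on a section is zero.

The construction (Theorem~\ref{thm:IM}) needs only Cartan calculus,
the Poincar\'e lemma for 1-forms, and the triviality of coverings of a
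simply connected manifold. It applies to non-Hausdorff groupoids. In
the integration theorem (Theorem~\ref{thm:main}), Lie's second theorem
is used once, to supply the isomorphism in the clause ``unique up to
isomorphism''. No result of \cite{M}, and no result on multiplicative
forms, is assumed.

The theorems proved here are known. Our contribution is the proof of
Theorem~\ref{thm:IM}, which we have not found in the literature. Its
ingredients are classical. Exactness along the source fibres is also
the mechanism behind the van Est theorems of \cite{Cr,AC}, which are
the closest earlier work in spirit. The gluing is the degree one case
of Weil's proof of de Rham's theorem \cite{Weil}, and
Lemma~\ref{lem:cartan} is the usual computation for the graph of a
2-form \cite{Co}. The easy direction, Proposition~\ref{prop:diff},
follows \cite{BCWZ,BCI,M}. The reduction argument follows the plan of
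\cite{MiWe,FOR,BC2,M}.

The paper is organized as follows. Section~\ref{sec:gpd} treats closed
multiplicative 2-forms and contains the construction.
Section~\ref{sec:pp} deduces the integration theorem for poly-Poisson
structures. Section~\ref{sec:red}, which is not needed for that
theorem, deals with quotients.

\medskip
\noindent\emph{Notation}: Forms take values in $\R^k$ unless they are
differentials of coordinates. Manifolds and submanifolds have a single
dimension, and simply connected spaces are connected. A Lie groupoid
$\gpd\rightrightarrows M$ has structure maps $s,t,m,\inv$ and
$\epsilon:x\mapsto 1_x$, and $\gpd_{(2)}=\{(g,h)\,|\,s(g)=t(h)\}$. The
base and the source fibres are Hausdorff, but $\gpd$ need not be. The
Lie algebroid is $A=\ker ds|_M$, with anchor $\rho=dt|_A$. Right
translation $u\mapsto u^R_g$ is an isomorphism $A_{t(g)}\to\ker ds_g$.
For $u,v\in\Gamma(A)$ we have $[u^R,v^R]=[u,v]^R$, and $u^R$ is
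$t$-related to $\rho(u)$. For $S\subseteq T^*M\otimes\R^k$, we write
$S^\circ$ for the set of tangent vectors killed by all elements of $S$
at the same point.

By \emph{Lie's second theorem} \cite{MX,MM} we mean the following: if
$\gpd$ is source-simply-connected and $\mathcal H$ is any Lie
groupoid, then each morphism between their Lie algebroids is the
derivative of a unique morphism $\gpd\to\mathcal H$.

\section{Poly-symplectic groupoids}\label{sec:gpd}

\subsection{Forms along a submersion}

Let $p:N\to B$ be a submersion. Vectors in $\ker dp$ are called
\emph{vertical}. A \emph{box} is a chart $W\cong U\times C$ of $N$ in
which $p$ is the first projection, where $U\subseteq B$ has
coordinates $x^a$ and $C$ is an open cube with coordinates $y^i$.
Boxes cover $N$.

\begin{lemma}\label{lem:basic}
Let $\beta$ be an $r$-form on $N$ such that $i_Y\beta=0$ and
$i_Yd\beta=0$ for all vertical $Y$.
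\begin{itemize}
\item[(a)] We have $\beta_n=(dp_n)^*c(n)$ for a unique
$c(n)\in\wedge^rT^*_{p(n)}B\otimes\R^k$, and $c$ is locally constant
on each fibre.
\item[(b)] If the fibres are connected and $e^*\beta=0$ for some
section $e$ of $p$, then $\beta=0$.
\end{itemize}
\end{lemma}

\begin{proof}
In a box, the first hypothesis says that $\beta=\sum\beta_I\,dx^I$,
and the second that $\partial\beta_I/\partial y^i=0$. This gives (a).
For (b), note that $c(e(b))=(e^*\beta)_b$.
\end{proof}

\subsection{Infinitesimal data of poly-symplectic groupoids}

A 2-form $\w$ on $\gpd\rightrightarrows M$ is \emph{multiplicative} if
\begin{equation}\label{eq:mult}
m^*\w=\pr_1^*\w+\pr_2^*\w\quad\text{on }\gpd_{(2)},
\end{equation}
and \emph{nondegenerate} if $i_Y\w=0$ implies $Y=0$. The pair
$(\gpd,\w)$ is a \emph{$k$-poly-symplectic groupoid} if $\w$ is
closed, multiplicative and nondegenerate.

A bundle map $\mu:A\to T^*M\otimes\R^k$ is an \emph{IM form} if, for
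all $u,v\in\Gamma(A)$,
\begin{align}
i_{\rho(u)}\mu(u)&=0,\label{eq:IM1}\\
\mu([u,v])&=\Lie_{\rho(u)}\mu(v)-i_{\rho(v)}d\mu(u).\label{eq:IM2}
\end{align}
We say that a 2-form $\sigma$ on an open subset of $\gpd$
\emph{extends} a bundle map $\mu$ if
\begin{equation}\label{eq:ext}
i_{u^R}\sigma=t^*\mu(u)\quad\text{for all }u\in\Gamma(A).
\end{equation}

\begin{lemma}\label{lem:cartan}
If $\sigma$ extends $\mu$, then
\[
i_{v^R}i_{u^R}d\sigma
=t^*\big(\Lie_{\rho(u)}\mu(v)-i_{\rho(v)}d\mu(u)-\mu([u,v])\big).
\]
\end{lemma}

\begin{proof}
Cartan's formulas give
$i_Yi_Xd\sigma=\Lie_Xi_Y\sigma-i_Ydi_X\sigma-i_{[X,Y]}\sigma$. Take
$X=u^R$, $Y=v^R$ and substitute \eqref{eq:ext}.
\end{proof}

\begin{proposition}\label{prop:diff}
Let $\w$ be a closed multiplicative 2-form on a Lie groupoid $\gpd$,
and set $\mu(u)(X)=\w(u,d\epsilon(X))$ for $u\in A_x$, $X\in T_xM$.
Then $\epsilon^*\w=0$, the form $\w$ extends $\mu$, and $\mu$ is an IM
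form. Moreover, $\w$ is nondegenerate if and only if
\begin{equation}\label{eq:nd}
\ker\mu=\{0\}\quad\text{and}\quad(\im\,\mu)^\circ=\{0\}.
\end{equation}
\end{proposition}

\begin{proof}
Pulling \eqref{eq:mult} back by $x\mapsto(1_x,1_x)$ gives
$\epsilon^*\w=0$. Pulling it back by $g\mapsto(g,g^{-1})$ then gives
$\inv^*\w=-\w$. For $u\in A_{t(g)}$ and $Y\in T_g\gpd$, the vectors
$(u,0)$ and $(d\epsilon\,dt(Y),Y)$ at $(1_{t(g)},g)$ are sent by $dm$
to $u_g^R$ and $Y$. Evaluating \eqref{eq:mult} on them gives
$\w(u^R_g,Y)=\mu(u)(dt(Y))$, which is \eqref{eq:ext}. Taking
$Y=u^R_g$ yields \eqref{eq:IM1}, and Lemma~\ref{lem:cartan} yields
\eqref{eq:IM2}.

Suppose that $\w$ is nondegenerate. Then $\mu$ is injective by
\eqref{eq:ext}. If $X\in(\im\,\mu)^\circ$, then $d\epsilon(X)$ is
$\w$-orthogonal to both summands of
$T_{1_x}\gpd=A_x\oplus d\epsilon(T_xM)$, so $X=0$.

Conversely, assume \eqref{eq:nd} and let $Y\in\ker\w$. By
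\eqref{eq:ext}, $dt(Y)\in(\im\,\mu)^\circ=\{0\}$. Hence
$d\,\inv(Y)=u^R$ for some $u\in A$. This vector lies in $\ker\w$,
because $\inv^*\w=-\w$. So $\mu(u)=0$, and therefore $u=0$ and $Y=0$.
\end{proof}

\subsection{Construction of the multiplicative form}

\begin{theorem}\label{thm:IM}
If $\gpd$ is source-simply-connected, then every IM form $\mu$ on $A$
is extended by a unique closed multiplicative 2-form $\w$ on $\gpd$.
\end{theorem}

\begin{proof}
In Steps 1--3, boxes and vertical vectors refer to $s:\gpd\to M$.

\smallskip
\emph{Step 1. On each box $W$ there is a 2-form $\sigma_W$ which
extends $\mu$ and satisfies $i_Yd\sigma_W=0$ for all vertical $Y$.}

Condition \eqref{eq:ext} prescribes the 1-forms
$\sigma(\partial_{y^i},\cdot)$. By \eqref{eq:IM1}, the prescribed
values of $\sigma(\partial_{y^i},\partial_{y^j})$ are skew in $i,j$.
Setting $\sigma(\partial_{x^a},\partial_{x^b})=0$ therefore defines a
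smooth 2-form $\sigma$ on $W$ which extends $\mu$. By
Lemma~\ref{lem:cartan} and \eqref{eq:IM2}, $d\sigma$ vanishes on any
two vertical vectors. Thus
\[
d\sigma=\sum_{a<b}\alpha_{ab}\wedge dx^a\wedge dx^b
+(\text{terms without }dy),\qquad
\alpha_{ab}=\sum_i\alpha_{abi}(x,y)\,dy^i.
\]
Let $d_y$ be the differential in the $y$ variables. The terms with two
$dy$'s in $dd\sigma=0$ give $d_y\alpha_{ab}=0$. By the Poincar\'e
lemma on the cube, with $x$ as a parameter, $\alpha_{ab}=d_yf_{ab}$
for smooth functions $f_{ab}:W\to\R^k$. Take
$\sigma_W=\sigma-\sum_{a<b}f_{ab}\,dx^a\wedge dx^b$.

\smallskip
\emph{Step 2. Gluing along one fibre.}

Fix $x\in M$, and put $E_x=\wedge^2T_x^*M\otimes\R^k$ and
$W_x=W\cap s^{-1}(x)$. Lemma~\ref{lem:basic}(a) applies to
$\sigma_W-\sigma_{W'}$ on $W\cap W'$. So, at the points of
$W_x\cap W'_x$,
\[
\sigma_W-\sigma_{W'}=(ds)^*c_{WW'},\qquad
c_{WW'}:W_x\cap W'_x\to E_x\ \text{ locally constant}.
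\]
Give $E_x$ the discrete topology. The $c_{WW'}$ form a cocycle, so
they glue the sets $W_x\times E_x$ into a covering space of
$s^{-1}(x)$. This covering has a section, since $s^{-1}(x)$ is simply
connected. Each $W_x$ is connected, so the section is a family of
constants $c_W(x)\in E_x$ for which the formulas
\begin{equation}\label{eq:glue}
\w_g=(\sigma_W)_g+(ds_g)^*c_W(x),\qquad g\in W_x,
\end{equation}
agree on overlaps. Adding one element of $E_x$ to all the $c_W(x)$, we
arrange that $(\epsilon^*\w)_x=0$. Doing this for every $x$ defines a
section $\w$ of $\wedge^2T^*\gpd\otimes\R^k$ with $\epsilon^*\w=0$.

\smallskip
\emph{Step 3. The section $\w$ is smooth.}

Let $O$ be the set of points of $s^{-1}(x)$ having a neighbourhood in
$\gpd$ on which $\w$ is smooth. By \eqref{eq:glue}, a point of $W_x$
belongs to $O$ if and only if $c_W$ is smooth near $x$. Hence each
$W_x$ is either contained in $O$ or disjoint from it, and $O$ is open
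and closed in $s^{-1}(x)$. If $1_x\in W$, then
$c_W=-\epsilon^*\sigma_W$ near $x$, so $1_x\in O$. Thus $O=s^{-1}(x)$.
It now follows from \eqref{eq:glue} that $\w$ extends $\mu$, and that
$i_Yd\w=0$ for all vertical $Y$.

\smallskip
\emph{Step 4. The form $\w$ is closed, multiplicative and unique.}

Each claim is an application of Lemma~\ref{lem:basic}(b). The form
$d\w$ is closed, is killed by $\ker ds$, and has $\epsilon^*d\w=0$.
Hence $d\w=0$.

Next consider the closed form $\delta=m^*\w-\pr_1^*\w-\pr_2^*\w$ and
the submersion $\pr_2:\gpd_{(2)}\to\gpd$. Its fibres
$s^{-1}(t(h))\times\{h\}$ are connected, and $e(h)=(1_{t(h)},h)$ is a
section. Its vertical vectors are the pairs $(u^R_g,0)$, and
$dm(u^R_g,0)=u^R_{gh}$. Since $t\circ m=t\circ\pr_1$, we have
\[
i_{(u^R,0)}\delta=m^*t^*\mu(u)-\pr_1^*t^*\mu(u)=0,\qquad
e^*\delta=\w-t^*\epsilon^*\w-\w=0.
\]
Hence $\delta=0$.

Finally, the difference of two closed multiplicative extensions of
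$\mu$ is closed and is killed by $\ker ds$. Its pullback by $\epsilon$
vanishes by Proposition~\ref{prop:diff}, so it is zero.
\end{proof}

\section{Poly-Poisson structures}\label{sec:pp}

\subsection{Definition}

\begin{definition}[\cite{M}]\label{def:pp}
A \emph{$k$-poly-Poisson structure} on $M$ consists of a subbundle
$S\subseteq T^*M\otimes\R^k$ and a bundle map $P:S\to TM$ such that
\begin{itemize}
\item[(i)] $i_{P(\eta)}\eta=0$ for every $\eta\in S$;
\item[(ii)] $S^\circ=\{0\}$;
\item[(iii)] the operation
$\lfloor\eta,\gamma\rfloor=\Lie_{P(\eta)}\gamma-i_{P(\gamma)}d\eta$
preserves $\Gamma(S)$ and satisfies the Jacobi identity there.
\end{itemize}
A map $f:(M_1,S_1,P_1)\to(M_2,S_2,P_2)$ is a \emph{poly-Poisson
morphism} if, for all $x\in M_1$ and $\eta\in S_2|_{f(x)}$, we have
$(df_x)^*\eta\in S_1$ and $df(P_1((df_x)^*\eta))=P_2(\eta)$.
\end{definition}

The bracket is skew by (i) and obeys the Leibniz rule, so $S$ is a Lie
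algebroid with anchor $P$. A poly-symplectic form $\w$ is regarded as
the structure $S_\w=\{i_Y\w\}$, $P_\w(i_Y\w)=Y$. Thus the target map
$t:(\gpd,\w)\to(M,S,P)$ is a poly-Poisson morphism precisely when, for
all $g\in\gpd$ and $\eta\in S_{t(g)}$, there is $Y\in T_g\gpd$ with
\begin{equation}\label{eq:tmor}
i_Y\w=(dt_g)^*\eta\quad\text{and}\quad dt(Y)=P(\eta).
\end{equation}

\subsection{Poly-Poisson structures and poly-symplectic groupoids}

We can now prove \cite[Thm.~3.7]{M}.

\begin{theorem}[Integration of poly-Poisson structures]\label{thm:main}
\
\begin{itemize}
\item[(a)] Let $(\gpd\rightrightarrows M,\w)$ be a $k$-poly-symplectic
groupoid with IM form $\mu$. Then $M$ has a unique $k$-poly-Poisson
structure $(S,P)$ such that $S=\im\,\mu$ and $t$ is a poly-Poisson
morphism. The map $\mu:A\to S$ is an isomorphism of Lie algebroids.
\item[(b)] Let $(M,S,P)$ be a $k$-poly-Poisson manifold, and let
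$\gpd$ be a source-simply-connected Lie groupoid with Lie algebroid
$A=S$. There is exactly one form $\w$ making $\gpd$ a
$k$-poly-symplectic groupoid with
\begin{equation}\label{eq:can}
i_{\eta^R}\w=t^*\eta\quad\text{for all }\eta\in\Gamma(S),
\end{equation}
and $t:(\gpd,\w)\to(M,S,P)$ is a poly-Poisson morphism. Every
multiplicative $k$-poly-symplectic form $\w'$ for which
$t:(\gpd,\w')\to(M,S,P)$ is a poly-Poisson morphism equals $\Psi^*\w$
for an automorphism $\Psi$ of $\gpd$ over the identity of $M$.
\end{itemize}
\end{theorem}

In case (a) one says that $(\gpd,\w)$ \emph{integrates} $(S,P)$.

\begin{proof}
(a) By Proposition~\ref{prop:diff}, $\mu$ is an isomorphism onto a
subbundle $S$ satisfying (ii). Put $P=\rho\circ\mu^{-1}$. Then
\eqref{eq:IM1} is (i), and \eqref{eq:IM2} reads
$\mu([u,v])=\lfloor\mu(u),\mu(v)\rfloor$. This gives (iii) and shows
that $\mu$ is an isomorphism of Lie algebroids. For $\eta=\mu(u)$, the
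only solution of the first equation in \eqref{eq:tmor} is $Y=u^R_g$,
and $dt(u^R_g)=\rho(u)$. So $t$ is a poly-Poisson morphism for this
$P$ and for no other.

(b) By (i) and the definition of the bracket, the inclusion
$S\hookrightarrow T^*M\otimes\R^k$ is an IM form. By (ii), it
satisfies \eqref{eq:nd}. Theorem~\ref{thm:IM} gives a unique closed
multiplicative $\w$ satisfying \eqref{eq:can}. It is nondegenerate by
Proposition~\ref{prop:diff}, and $t$ is a poly-Poisson morphism by
(a).

Let $\w'$ be as in the statement, with IM form $\mu'$. Given
$\eta\in S_x$, take $Y=u+d\epsilon(X)$ as in \eqref{eq:tmor} for $\w'$
at $g=1_x$, with $u\in A_x$. Pulling back $i_Y\w'=(dt)^*\eta$ by
$d\epsilon$ gives $\mu'(u)=\eta$. So $S\subseteq\im\,\mu'$, and
equality holds because $S$ and $A$ have the same rank. By (a), $\mu'$
is then an automorphism of the Lie algebroid $A=S$. Lie's second
theorem, applied to $\mu'$ and its inverse, gives an automorphism
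$\Psi$ of $\gpd$ with $d\Psi(u^R)=\mu'(u)^R$ and $t\circ\Psi=t$. By
\eqref{eq:can}, the closed multiplicative form $\Psi^*\w$ extends
$\mu'$. Hence $\Psi^*\w=\w'$ by Theorem~\ref{thm:IM}.
\end{proof}

\section{Symmetries and reduction}\label{sec:red}

\subsection{Poly-Poisson actions and the moment map}

Let $(M,S,P)$ and $(\gpd,\w)$ be as in Theorem~\ref{thm:main}(b), and
let a Lie group $\G$, with Lie algebra $\LG$, act on $M$ by
poly-Poisson diffeomorphisms $\varphi_a$. The cotangent lifts
$\hat\varphi_a=(\varphi_a^{-1})^*$ are automorphisms of the Lie
algebroid $S$. Lie's second theorem, applied to the family of
groupoids $\G\times\gpd\rightrightarrows\G\times M$, integrates them
to a smooth action $\Phi$ of $\G$ on $\gpd$ by automorphisms. Write
$\xi_M$ and $\xi_\gpd$ for the infinitesimal generators of
$\xi\in\LG$, and define the equivariant map
\[
J^s:S\to\LG^*\otimes\R^k,\qquad\langle J^s(\eta),\xi\rangle=\eta(\xi_M).
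\]

\begin{proposition}\label{prop:moment}
The action $\Phi$ preserves $\w$. The map $-J^s$ is the derivative of
a unique groupoid morphism $J$ from $\gpd$ to the additive group
$\LG^*\otimes\R^k$, and
\[
J\circ\Phi_a=\Ad_a^*\circ J,\qquad
i_{\xi_\gpd}\w=d\langle J,\xi\rangle.
\]
\end{proposition}

\begin{proof}
We have $d\Phi_a(\eta^R)=(\hat\varphi_a\eta)^R$ and
$t\circ\Phi_a=\varphi_a\circ t$. So $\Phi_a^*\w$ also satisfies
\eqref{eq:can}, and $\Phi_a^*\w=\w$ by uniqueness. Therefore
$\theta=i_{\xi_\gpd}\w$ is closed. It satisfies
\[
\theta(\eta^R)=-t^*\langle J^s(\eta),\xi\rangle,\qquad
\epsilon^*\theta=i_{\xi_M}\epsilon^*\w=0.
\]
The equation $d\theta(\eta^R,\gamma^R)=0$, for all $\xi$, says that
\[
J^s(\lfloor\eta,\gamma\rfloor)
=\Lie_{P(\eta)}J^s(\gamma)-\Lie_{P(\gamma)}J^s(\eta).
\]
So $-J^s$ is a morphism to an abelian Lie algebra, and Lie's second
theorem gives $J$. It is equivariant because $J\circ\Phi_a$ and
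$\Ad_a^*\circ J$ are morphisms with the same derivative. Being a
morphism, $J$ satisfies
\begin{equation}\label{eq:dJ}
J\circ\epsilon=0,\qquad dJ(\eta^R_g)=-J^s(\eta).
\end{equation}
Thus $\theta-d\langle J,\xi\rangle$ vanishes by
Lemma~\ref{lem:basic}(b).
\end{proof}

\subsection{Reduction and integration}

Assume now that the action on $M$ is free and proper, with quotient
map $\Pi:M\to M/\G$ and $V=\ker d\Pi$. Put
\[
K=\ker J^s=S\cap(\Ann(V)\otimes\R^k).
\]
The action is \emph{reducible} if $K$ has constant rank and
$K^\circ\subseteq V$. In that case, by $\G$-invariance, the formulas
\[
S_{red}=\{\bar\eta\,|\,(d\Pi)^*\bar\eta\in K\},\qquad
P_{red}(\bar\eta)=d\Pi\big(P((d\Pi)^*\bar\eta)\big)
\]
define a subbundle of $T^*(M/\G)\otimes\R^k$ and a bundle map to
$T(M/\G)$. Note that $S_{red}^\circ=d\Pi(K^\circ)=\{0\}$. We call $0$
a \emph{clean value} of $J$ if $Z=J^{-1}(0)$ is a submanifold with
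$TZ=\ker dJ|_Z$. The next result is \cite[Thm.~4.6]{M}.

\begin{theorem}\label{thm:red}
Suppose that the action on $M$ is free, proper and reducible, and that
$0$ is a clean value of $J$. Then $\gpd_{red}=Z/\G$ is a Lie groupoid
over $M/\G$, and $\w|_Z$ descends to a form $\w_{red}$ on it. The pair
$(S_{red},P_{red})$ is a $k$-poly-Poisson structure, and
$(\gpd_{red},\w_{red})$ is a poly-symplectic groupoid integrating it.
\end{theorem}

\begin{proof}
The set $Z$ is a $\G$-invariant subgroupoid containing all units. By
cleanness and \eqref{eq:dJ}, the kernel of $d(s|_Z)$ at $g$ is the
right translate of $K_{t(g)}$. So $s|_Z$ has constant rank. Since it
has the section $\epsilon$, it is a submersion. Hence $Z$ is a Lie
subgroupoid, with Lie algebroid $K$.

If $\Sigma\subseteq M$ is the image of a local section of $\Pi$, the
action identifies $\G\times(Z\cap s^{-1}(\Sigma))$ with the open set
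$Z\cap s^{-1}(\G\cdot\Sigma)$. So $\Pi_0:Z\to\gpd_{red}$ is a
principal bundle. The maps $\epsilon$ and $\inv$ descend, and $s,t$
descend to submersions. If $g,h\in Z$ have composable images, there is
a unique $a\in\G$ with $(g,\Phi_a(h))\in Z_{(2)}$, and it depends
smoothly on $(g,h)$. Thus $Z_{(2)}\to(\gpd_{red})_{(2)}$ is a
surjective submersion whose fibres are the diagonal orbits, and $m$
descends. So $\gpd_{red}$ is a Lie groupoid. The morphism $\Pi_0$ maps
source fibres diffeomorphically onto source fibres, so $d\Pi_0$
identifies $K_x$ with the fibre at $\Pi(x)$ of the Lie algebroid of
$\gpd_{red}$.

By Proposition~\ref{prop:moment}, $\w|_Z$ is invariant and is killed
by every $\xi_\gpd$. Hence $\w|_Z=\Pi_0^*\w_{red}$ for a unique
$\w_{red}$. This form is closed and multiplicative, because pullback
by a surjective submersion is injective. Its IM form satisfies
\[
\mu_{red}(d\Pi_0(\eta))(d\Pi(X))=\w(\eta,d\epsilon(X))=\eta(X),
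\qquad\eta\in K_x,\ X\in T_xM.
\]
So $\mu_{red}$ is injective with image $S_{red}$, and $\w_{red}$ is
nondegenerate by Proposition~\ref{prop:diff}. The anchor sends
$d\Pi_0(\eta)$ to $d\Pi(P(\eta))$. Hence the poly-Poisson structure
given by Theorem~\ref{thm:main}(a) is $(S_{red},P_{red})$.
\end{proof}

\begin{remark}
The usual convention that a submanifold has a single dimension is
needed in Theorem~\ref{thm:red}. Take $M=\R^2$ with the
2-poly-symplectic form $dq\wedge d\kappa(p)$, where
$\kappa(p)=(p^2,p^3-p)$. Translation in $q$ is a free, proper and
reducible action. On the pair groupoid, $J=\kappa(p)-\kappa(p')$. Its
zero set has one component of dimension $3$ and two of dimension $2$,
although each component has tangent bundle $\ker dJ$.
\end{remark}

\end{document}
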